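\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=red}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\im}{\operatorname{Im}}

\title{Hamilton-Jacobi Theory, General Symmetries\\ and Singular Reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Le\'on, Mart\'in de Diego and Vaquero reduced and reconstructed the lagrangian solutions of the Hamilton-Jacobi equation when the symmetry is the cotangent lift of a free and proper action and the momentum is fixed by the coadjoint action. We remove all these hypotheses except properness, which cannot be removed. The reduced space is then singular, and a solution on each of its strata need not come from a smooth solution. We find the exact condition that is missing: near each of its points, the reduced solution must be contracted exponentially onto that point by some reduced hamiltonian flow. This gives a one-to-one correspondence for the invariant solutions of every proper symplectic action and, when there is a momentum mapping, for all closed solutions with momentum in an arbitrary coadjoint orbit. The horizontal solutions are also characterized. As a consequence, the smoothness of a reconstructed solution is determined by the reduced Poisson algebra.
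\end{abstract}

\tableofcontents

\section{Introduction}

A function $S$ solves the Hamilton-Jacobi equation
\[
h\Big(q^i,\frac{\partial S}{\partial q^i}\Big)=E
\]
when the lagrangian submanifold $\im(dS)\subset T^*Q$ lies in a level set of $h$. It is therefore usual to call any lagrangian submanifold of $\{h=E\}$ a solution, and to call it \emph{horizontal} when it is the image of a $1$-form. If a group $G$ preserves $h$, one would like to find the solutions by working in a reduced phase space.

Ge and Marsden \cite{GM} did this for generating functions on Lie groups. De Le\'on, Mart\'in de Diego and Vaquero \cite{LMV} treated lagrangian submanifolds directly (see also \cite{GGMM}). Their main theorem concerns a connected group acting freely and properly on $Q$, and a fixed point $\mu$ of the coadjoint action. It gives a bijection between the invariant solutions in $J^{-1}(\mu)$ and the solutions in $J^{-1}(\mu)/G$, which respects horizontality. They ask for a theory that covers general symmetries.

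The same scheme has since been developed for forced systems \cite{LLL} and contact systems \cite{LE}, again for free actions. Grillo, Marrero and Padr\'on \cite{GMP} allow general actions in an extended Hamilton-Jacobi theory, and work near points where the isotropy has constant dimension. Magazev \cite{Mag} uses non-trivial coadjoint orbits to build complete integrals on Lie groups. For actions that are not free, the closest results we know are the following two. Madnick and Wood \cite[Proposition 3.16]{MW} match the invariant lagrangian submanifolds of a \emph{single orbit type} with the lagrangian submanifolds of a smooth quotient. O'Shea and Sjamaar \cite{OS} show that the real locus of an involution reduces to a set that is lagrangian in each stratum of the singular quotient of \cite{SL} (see also \cite{Foth}). Neither says which subsets of a singular quotient can be lifted.

That is the main difficulty, because the natural guess is false: a closed set that solves the reduced equation on every stratum may have a non-smooth lift, even for a central force (Section \ref{central}). We prove the following.
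\begin{enumerate}
\item For every proper symplectic action, free or not and with or without a momentum mapping, the invariant solutions correspond bijectively to the reduced solutions that satisfy a contraction condition (Theorem \ref{main}).
\item For every orbit $\Orb\subset\g^*$, the closed solutions with momentum in $\Orb$ are described in the same way. No invariance is assumed (Theorem \ref{orbit}).
\item For lifted actions, and again for every $\Orb$, the horizontal solutions are characterized in the reduced space. For them the contraction condition is automatic (Theorem \ref{horizontal}).
\item The reduced problem is intrinsic. Systems with isomorphic reduced spaces have the same smooth solutions, even if their groups differ, under a condition that is necessary for solutions to exist (Theorem \ref{intrinsic}).
\end{enumerate}
The tools are classical: the Marle-Guillemin-Sternberg normal form, the shifting trick, and the fact that stable manifolds of hamiltonian flows are isotropic. For free actions, item 2 follows from the description of $J^{-1}(\Orb)$ in \cite{KKS,GS} and coisotropic reduction. The new point is that a stable manifold can be recognized in the singular quotient, and that it forces the lift to be smooth.

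Section 2 collects the local theory. Section 3 contains reduction and reconstruction, and Section 4 relates them to the reduced dynamics. Section 5 gives examples, two of which show that the conditions are needed. An appendix treats the stable manifold.

\section{Preliminaries}

Manifolds are second countable, smooth means $C^\infty$, and submanifolds are embedded. The Lie group $G$ need not be connected; $G^0$ is its identity component, $\g$ its Lie algebra and $Ad^*$ the left coadjoint action. We assume that $G$ acts \emph{properly} and by symplectomorphisms on a symplectic manifold $(M,\omega)$ of dimension $2n$, and that $h$ is an invariant function. We put $i_{X_f}\omega=df$, and a bar over a symplectic manifold reverses the sign of its form.

\subsection{Proper actions}

The orbit space $P=M/G$ is locally compact and Hausdorff, and the projection $\pi:M\to P$ is open. We write $C^\infty(P)$ for the invariant smooth functions on $M$. The flow of $f\in C^\infty(P)$ commutes with $G$, so it induces a local flow $\Psi^f_t$ on $P$. A function on a subset of $P$ is smooth if it is locally the restriction of an element of $C^\infty(P)$. A continuous map is smooth if it pulls smooth functions back to smooth functions.

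A point $y$ of a proper $G$-manifold $N$ is \emph{principal} if $G_y$ acts trivially on $T_yN/T_y(Gy)$. The principal orbit theorem \cite[Section 2.8]{DK} says that these points form an open dense set $N_{\pr}$, and that $N_{\pr}/G$ is connected if $N/G$ is connected.

\subsection{The local momentum mapping}

Let $x\in M$ have an isotropic orbit. The compact group $K=G_x$ acts on the \emph{symplectic slice}
\[
V=T_x(Gx)^\perp/T_x(Gx),
\]
with a quadratic momentum mapping $J_V:V\to\mathfrak k^*$. Choose a compatible $K$-invariant hermitian structure on $V$, a $K$-invariant splitting $\g=\mathfrak k\oplus\mathfrak m$ and a $K$-invariant euclidean norm on $\mathfrak m^*$. The symplectic quotient of $T^*G\times V$ by $K$ is
\[
Y=G\times_K(\mathfrak m^*\times V),\qquad\text{and we put}\quad
Y_\delta=\{[g,\eta,v]:|\eta|^2+|v|^2<\delta^2\}.
\]
We regard $V$ as the symplectic submanifold $\{[e,0,v]\}$ of $Y$.

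\begin{theorem}[Marle \cite{Marle}, Guillemin-Sternberg \cite{GS}; see \cite{SL,BL,OR}]\label{model}
An invariant neighborhood of $x$ is equivariantly symplectomorphic to some $Y_{2\delta_0}$, with $x=[e,0,0]$. In this model:
\begin{enumerate}
\item $J_Y[g,\eta,v]=Ad^*_g(\eta+J_V(v))$ is an equivariant momentum mapping.
\item Let $f\in C^\infty(P)$ and $F=f|_V$. If $J_V(v)=0$, then $\pi$ maps the trajectory of $X_F$ through $v$ to $\Psi^f_t(\pi(v))$.
\end{enumerate}
\end{theorem}

This is the equivariant isotropic embedding theorem, so it needs no global momentum mapping. For item 2, lift $f$ to a function on $(T^*G\times V)/G=\g^*\times V$ and note that $\{0\}\times V$ is a symplectic leaf.

We fix a function $r\in C^\infty(P)$ that equals $|\eta|^2+|v|^2$ on $Y_{\delta_0}$ and is at least $\delta_0^2$ elsewhere. The sets $\pi(Y_\delta)=\{r<\delta^2\}$, $\delta\le\delta_0$, form a basis of neighborhoods of $\pi(x)$.

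\begin{definition}
The points $x$ and $z=\pi(x)$ are \emph{ordinary} if $Gx$ is isotropic and $G_x$ acts trivially on $V$.
\end{definition}

At an ordinary point, $Y=T^*(G/K)\times V$. The image $\Sigma_z\subset P$ of the zero set of $J_Y$ is then a symplectic ball, made of ordinary points. Its germ at $z$ does not depend on the model, because two equivariant momentum mappings that vanish at $x$ agree near $Gx$. For a free action with an equivariant momentum mapping $J$, the point $x$ is ordinary exactly when $G^0$ fixes $J(x)$. This is the situation of \cite{LMV}.

\subsection{Invariant lagrangian submanifolds}

\begin{lemma}\label{slice}
\begin{enumerate}
\item Let $L\subset M$ be an invariant lagrangian submanifold and $x\in L$. For small $\delta$ we have $L\cap Y_\delta=G\times_KW$, where $W$ is a $K$-invariant lagrangian submanifold of $V$ contained in $J_V^{-1}(0)$.
\item The ordinary points of $M$ that lie in $L$ are the principal points of $L$.
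\item If $W\subset V$ is a connected $K$-invariant isotropic submanifold through $0$, then $G\times_KW$ is an isotropic submanifold of $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The orbit $Gx\subset L$ is isotropic, so Theorem \ref{model} applies. For $\xi\in\g$, the form $d\langle J_Y,\xi\rangle=i_{\xi_M}\omega$ vanishes on $L$. Hence $J_Y=0$ on $L$ near $x$ and, by equivariance, on $L\cap Y_\delta$ for some $\delta$. Thus $\eta=0$ and $J_V(v)=0$ there. The projection $L\cap Y_\delta\to G/K$ is equivariant, so it is a submersion. Its fiber $W$ over $K$ is isotropic and has dimension $n-\dim G/K=\frac12\dim V$.

2. The representation $T_xL/T_x(Gx)=T_0W$ is a lagrangian subspace of $V$. So $V\cong T_0W\oplus(T_0W)^*$, which is trivial if and only if $T_0W$ is.

3. The computation in 1 shows that $J_V$ is constant, hence zero, on $W$. So $J_Y$ vanishes on $G\times_KW$, and the vectors $\xi_Y$ are $\omega$-orthogonal to this submanifold. At a point of $W$, they span its tangent space together with the isotropic space $TW$.
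\end{proof}

The next lemma is a form of the stable manifold theorem. The equilibrium is not assumed to be hyperbolic. The proof is in Appendix \ref{app}.

\begin{lemma}\label{stable}
Let $F$ be a $K$-invariant smooth function near $0\in V$ with $dF(0)=0$. For every small $\varepsilon>0$ there is a closed, connected, $K$-invariant isotropic submanifold $W\subset V$ with the following property. If a trajectory $v(t)$ of $X_F$ satisfies $|v(t)|<\varepsilon$ for all $t\ge0$ and $|v(t)|=O(e^{-t/2})$, then $v(0)\in W$.
\end{lemma}

\section{The Hamilton-Jacobi Equation}

\subsection{Generalized solutions}

As in \cite{LMV}, a \emph{solution} in $M$ is a lagrangian submanifold on which $h$ is constant. We now define the corresponding objects in $P$.

\begin{definition}\label{weak}
A locally closed subset $\Lambda\subset P$ is \emph{weakly lagrangian} if:
\begin{itemize}
\item its ordinary points are dense in it;
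\item every ordinary $z\in\Lambda$ has a neighborhood in $\Lambda$ that is a lagrangian submanifold of $\Sigma_z$.
\end{itemize}
It is a \emph{weak solution} if, in addition, $h$ is constant on $\Lambda$.
\end{definition}

Near an ordinary point, $\pi^{-1}(\Lambda)$ is then the product of the zero section of $T^*(G/K)$ and a lagrangian submanifold of $V$. So it is a lagrangian submanifold there. The following condition governs the remaining points.

\begin{definition}\label{contract}
A set $\Lambda\subset P$ \emph{contracts onto} $z\in\Lambda$ if there are $f\in C^\infty(P)$ and a neighborhood $U$ of $z$ in $\Lambda$ such that $\Psi^f_t$ is defined on $U$ for all $t\geq0$, and every $u\in C^\infty(P)$ has a constant $c_u$ with
\begin{equation}\label{decay}
|u(\Psi^f_t(w))-u(z)|\le c_u\,e^{-t}\qquad\text{for all } w\in U,\ t\ge0 .
\end{equation}
A \emph{reduced solution} is a weak solution that contracts onto each of its points.
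\end{definition}

The function $f$ may depend on $z$ and is unrelated to $h$. Any other exponential rate gives the same notion, since $f$ can be rescaled.

\subsection{Reduction and reconstruction}

\begin{proposition}[Reduction]\label{reduction}
If $L\subset M$ is an invariant lagrangian submanifold, then $\Lambda=\pi(L)$ is weakly lagrangian and contracts onto each of its points.
\end{proposition}

\begin{proof}
The set $\Lambda$ is locally closed because $L$ is locally closed and invariant. Its ordinary points are dense by Lemma \ref{slice}(2) and the principal orbit theorem. The second condition of Definition \ref{weak} follows from Lemma \ref{slice}(1).

Let $x\in L$, and write $L\cap Y_\delta=G\times_KW$. The splitting $V=T_0W\oplus iT_0W$ identifies $V$ equivariantly with $T^*(T_0W)$, with canonical coordinates $(q,p)$. Near $0$, the submanifold $W$ is the graph $p=dS(q)$ of the differential of a $K$-invariant function. The function
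\[
F(q,p)=\langle dS(q)-p,\,q\rangle
\]
is $K$-invariant and vanishes on $W$. So $X_F$ is tangent to $W$, and $\dot q=\partial F/\partial p=-q$. Its trajectories in $W$ are therefore
\[
t\longmapsto\big(e^{-t}q,\ dS(e^{-t}q)\big).
\]
Choose $f\in C^\infty(P)$ with $f[g,\eta,v]=F(v)$ near $Gx$, and let $U$ be the image of a small ball in $W$. Since $J_V=0$ on $W$, Theorem \ref{model}(2) shows that these curves project to the trajectories of $\Psi^f$ that start in $U$. Every $u\in C^\infty(P)$ is Lipschitz near $0\in V$, which gives \eqref{decay}.
\end{proof}

\begin{proposition}[Reconstruction]\label{reconstruction}
Let $\Lambda\subset P$ be weakly lagrangian, and suppose that it contracts onto $z=\pi(x)$. Then $L=\pi^{-1}(\Lambda)$ is a lagrangian submanifold near $x$.
\end{proposition}

\begin{proof}
Since $\pi$ is open, the ordinary points are dense in $L$. Having an isotropic orbit is a closed condition, so $Gx$ is isotropic. We use the model at $x$ and its function $r$. Let $f$ and $U$ be as in Definition \ref{contract}, and put $F=f|_V$.

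\smallskip
\emph{Step 1: the trajectories stay in the model.} Taking $u=r$ in \eqref{decay} gives
\begin{equation}\label{rdecay}
r(\Psi^f_t(w))\le c_r e^{-t}\qquad(w\in U,\ t\ge0).
\end{equation}
In particular $\Psi^f_t(z)\to z$. Hence $\Psi^f_s(z)=\lim_{t\to\infty}\Psi^f_{s+t}(z)=z$ for all $s\ge0$. The only point of $V$ over $z$ is $0$, so $dF(0)=0$ by Theorem \ref{model}(2).

Take $\varepsilon<\delta_0$ and $W$ from Lemma \ref{stable}. By \eqref{rdecay} there is $t_0$ such that $\Psi^f_t(U)\subset\pi(Y_\varepsilon)$ for $t\ge t_0$. As $z$ is fixed, we can shrink $U$ so that this also holds for $0\le t\le t_0$.

\smallskip
\emph{Step 2: the ordinary points over $U$ lie in $G\times_KW$.} By invariance it is enough to consider an ordinary point $y=[e,\eta,v]$ with $\pi(y)\in U$. Put $\lambda=J_Y(y)$. Since $Gy$ is isotropic,
\[
\langle\lambda,[\xi,\zeta]\rangle=\pm\,\omega(\xi_M,\zeta_M)(y)=0\qquad(\xi,\zeta\in\g),
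\]
so $G^0$ fixes $\lambda$. The trajectory of $X_f$ through $y$ stays in $Y_\varepsilon$. Write it as $[g(t),\eta(t),\tilde v(t)]$, with continuous entries and $g(0)=e$. Then $g(t)\in G^0$, and the conservation of $J_Y$ gives
\[
\lambda=Ad^*_{g(t)^{-1}}\lambda=\eta(t)+J_V(\tilde v(t)).
\]
The right side tends to $0$ by \eqref{rdecay}. So $\lambda=0$, that is, $\eta=0$ and $J_V(v)=0$.

Now Theorem \ref{model}(2) applies to the trajectory $v(t)$ of $X_F$ through $v$, and gives $|v(t)|^2=r(\Psi^f_t(\pi(y)))$. This is smaller than $\varepsilon^2$ and is $O(e^{-t})$. By Lemma \ref{stable}, $v\in W$.

\smallskip
\emph{Step 3: $L$ is contained in a lagrangian submanifold.} Choose $\delta\le\varepsilon$ so small that $L'=L\cap Y_\delta$ is closed in $Y_\delta$ and lies over $U$, and that $W\cap Y_\delta$ is connected. Put
\[
N=(G\times_KW)\cap Y_\delta .
\]
By Lemma \ref{slice}(3), $N$ is an isotropic submanifold. It is closed in $Y_\delta$, and $N/G$ is connected. Step 2 and density give $L'\subset N$. The set $L'$ has ordinary points, and near them it is a submanifold of dimension $n$. Therefore $\dim N\ge n$, and $N$ is lagrangian.

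\smallskip
\emph{Step 4: $L'=N$.} By Lemma \ref{slice}(2), $N_{\pr}$ is the set of ordinary points of $N$. The invariant set $L'\cap N_{\pr}$ is non-empty and closed in $N_{\pr}$. It is also open in $N_{\pr}$, because near each of its points $L'$ is an $n$-dimensional submanifold contained in $N$. Since $N_{\pr}/G$ is connected, $N_{\pr}\subset L'$. Taking closures in $Y_\delta$ gives $N\subset L'$.
\end{proof}

\begin{theorem}\label{main}
Let a Lie group $G$ act properly and symplectically on $M$. For a subset $\Lambda\subset M/G$, the following are equivalent:
\begin{enumerate}
\item $\pi^{-1}(\Lambda)$ is a lagrangian submanifold of $M$;
\item $\Lambda$ is weakly lagrangian and contracts onto each of its points.
\end{enumerate}
For every invariant $h$, the map $L\mapsto\pi(L)$ is therefore a bijection
\[
\{\text{$G$-invariant solutions in }M\}\longleftrightarrow\{\text{reduced solutions in }M/G\}.
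\]
\end{theorem}

\begin{proof}
The equivalence is Propositions \ref{reduction} and \ref{reconstruction}. The function $h$ takes the same values on $L$ and on $\pi(L)$.
\end{proof}

\begin{remark}\label{pointwise}
The theorem also holds point by point. If $\Lambda$ is weakly lagrangian, it contracts onto $\pi(x)$ if and only if $\pi^{-1}(\Lambda)$ is a lagrangian submanifold near $x$. To see this, apply Proposition \ref{reduction} in an invariant neighborhood of $x$. In particular, contraction is automatic at ordinary points. For a free action every point of $\Lambda$ is ordinary, and we recover the correspondence of \cite{LMV}.
\end{remark}

\subsection{Arbitrary values of the momentum}

Assume now that there is a momentum mapping $J:M\to\g^*$, equivariant for the coadjoint action or for an affine action $g\cdot\nu=Ad^*_g\nu+\theta(g)$. Every momentum mapping on a connected manifold is of this kind \cite{OR}. Let $\mu\in\g^*$ be arbitrary. Give its orbit $\Orb\cong G/G_\mu$ the symplectic form $\omega_\Orb$ for which the inclusion into $\g^*$ is a momentum mapping. We identify $J^{-1}(\Orb)$ with the closed set
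\[
C=\{(x,\nu)\in M\times\Orb:J(x)=\nu\}.
\]
A \emph{solution with momentum in $\Orb$} is an $n$-dimensional submanifold $L$ of $M\times\Orb$, contained in $C$, on which $\omega$ vanishes and $h$ is constant. It projects to $M$ by an injective lagrangian immersion. Orbits are initial submanifolds, so every solution in $M$ with $J(L)\subset\Orb$ is of this form. If $\Orb$ is locally closed, there are no others.

Let $H$ be either $G_\mu$ or $G_\mu^0$, and put $H_\nu=aHa^{-1}$ for $\nu=a\cdot\mu$. A subset of $C$ is \emph{saturated} if it is a union of sets $H_{J(x)}\cdot x$. Our reduced space will be the quotient of $C$ by these sets. We obtain its smooth structure from a version of the shifting trick.

The discrete group $\Gamma=G_\mu/H$ acts on $G/H$ on the right. Using the diagonal action, put
\[
\mathcal G=(G/H\times G/H)/\Gamma,\qquad \tau_i[a_1H,a_2H]=a_i\cdot\mu .
\]
Then $(\tau_1,\tau_2):\mathcal G\to\Orb\times\Orb$ is a covering. Give $\mathcal G$ the form $\tau_2^*\omega_\Orb-\tau_1^*\omega_\Orb$, and let $G$ act on the first factor. The diagonal $\Delta=\{[aH,aH]\}\cong\Orb$ is a lagrangian submanifold. Each $G$-orbit in $\mathcal G$ meets $\Delta$ in exactly one point $\nu$, and the stabilizer of that point is $H_\nu$.

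The diagonal action of $G$ on $\widehat M=M\times\mathcal G$ is proper, and it has the $Ad^*$-equivariant momentum mapping $\widehat J=J-\tau_1$. With $D=M\times\Delta\cong M\times\Orb$, we have $C=D\cap\widehat J^{-1}(0)$. Define
\[
R=\widehat J^{-1}(0)/G,\qquad\rho:C\to R,
\]
where $\rho$ is the restriction of the projection $\widehat\pi:\widehat M\to\widehat M/G$. The map $\rho$ is onto, and its fibers are the sets $H_{J(x)}\cdot x$. The invariant functions on $M$ and the map $\tau_2$ descend to $R$, and $\tau_2\circ\rho=J$. Definitions \ref{weak} and \ref{contract} apply to subsets of $R\subset\widehat M/G$. When $H=G_\mu$, we simply have
\[
R=M_\mu\times\Orb,\qquad M_\mu=C/G=J^{-1}(\mu)/G_\mu,\qquad\rho(x)=([x],J(x)).
\]

\begin{theorem}\label{orbit}
For every $\mu$ and either choice of $H$, the map $L\mapsto\rho(L)$ is a bijection from the saturated solutions with momentum in $\Orb$ onto the reduced solutions in $R$. For $H=G^0_\mu$, it restricts to a bijection
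\[
\{\text{closed solutions with momentum in }\Orb\}\longleftrightarrow\{\text{closed reduced solutions in }R\}.
\]
\end{theorem}

\begin{proof}
Let $d=(x,\nu)\in C$, and let $\mathfrak q$ be a complement of $\g_\nu$ in $\g$. The space $\mathfrak q\cdot d$ is complementary to $T_dD$. Hence
\[
\Theta:\mathfrak q\times D\to\widehat M,\qquad\Theta(\xi,d')=\exp(\xi)\cdot d',
\]
is a local diffeomorphism at $(0,d)$. For every invariant set $A\subset\widehat M$ we have $\Theta^{-1}(A)=\mathfrak q\times(A\cap D)$. Taking $A=\widehat J^{-1}(0)$ shows that $\rho$ is an open map.

Given $\Lambda\subset R$, put $\widehat L=\widehat\pi^{-1}(\Lambda)$ and $L=\rho^{-1}(\Lambda)=\widehat L\cap D$. Taking $A=\widehat L$ shows that $\widehat L$ is a submanifold near $d\in L$ if and only if $L$ is. In that case
\[
T_d\widehat L=T_dL\oplus\mathfrak q\cdot d .
\]
The second summand is orthogonal to $T_d\widehat L$, because $\widehat J$ vanishes on $\widehat L$. The symplectic form of $\widehat M$ restricts to $\omega$ on $D$. So $T_d\widehat L$ is isotropic if and only if $\omega$ vanishes on $T_dL$. Also $\dim L=n$ if and only if $\dim\widehat L=n+\dim\Orb=\frac12\dim\widehat M$. Every orbit in $\widehat L$ meets $L$. Hence $L$ is a solution if and only if $\widehat L$ is, and Theorem \ref{main} for $\widehat M$ gives the first statement.

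Since $\rho$ is open, continuous and onto, $L$ is closed if and only if $\Lambda$ is. It remains to show that every closed solution $L$ is saturated for $H=G^0_\mu$. Let $\nu\mapsto\xi(\nu)\in\g_\nu$ be a smooth section over $\Orb$, and let $(x,\nu)\in L$. The element $\xi(\nu)$ annihilates $T_\nu\Orb$, so $i_{\xi(\nu)_M}\omega$ vanishes on $T_xL$. As $T_xL$ is lagrangian, $\xi(\nu)_M(x)\in T_xL$. Thus the vector field $(\xi(\nu)_M(x),0)$ on $M\times\Orb$ is tangent to the closed submanifold $L$, and its flow $(\exp(t\xi(\nu))x,\nu)$ preserves $L$. These exponentials generate $G_\nu^0$.
\end{proof}

\begin{remark}
The hamiltonian on $M_\mu\times\Orb$ does not depend on the second factor. Let $\Lambda_0$ be a reduced solution in $M_\mu\subset(M\times\overline\Orb)/G$, and let $\ell\subset\Orb$ be any lagrangian submanifold. The preimage of $\Lambda_0\times\ell$ in $\widehat M$ is a product of lagrangian submanifolds. So $\{x\in J^{-1}(\ell):[x]\in\Lambda_0\}$ is a solution with momentum in $\Orb$.
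\end{remark}

\subsection{Horizontal solutions}

Let $G$ act properly on $Q$, and take the lifted action on $M=T^*Q$, with $\langle J(\alpha),\xi\rangle=\alpha(\xi_Q)$. The value $\mu$ is still arbitrary. For $q\in Q$, define the \emph{reduced fiber} $R_q=\rho(C\cap T^*_qQ)$.

\begin{theorem}\label{horizontal}
For a weak solution $\Lambda\subset R$, the following are equivalent:
\begin{enumerate}
\item $L=\rho^{-1}(\Lambda)$ is the image of a smooth closed $1$-form $\gamma$ on $Q$;
\item $\Lambda$ meets every $R_q$ in exactly one point $\sigma(q)$, and $\sigma:Q\to R$ is smooth.
\end{enumerate}
In this case $\Lambda$ is a reduced solution and $h\circ\gamma$ is constant.
\end{theorem}

\begin{proof}
We have $\Lambda\cap R_q=\rho(L\cap T_q^*Q)$. So 1 implies 2, with $\sigma=\rho\circ\gamma$. By Theorem \ref{orbit}, 1 also implies the last assertion.

Assume 2, and put $\nu=\tau_2\circ\sigma:Q\to\Orb$. The set $L\cap T_q^*Q$ is non-empty, and each $\alpha$ in it satisfies
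\begin{equation}\label{values}
\alpha(\xi_Q)=\langle\nu(q),\xi\rangle,\qquad u(\alpha)=u(\sigma(q))
\end{equation}
for all $\xi\in\g$ and all invariant $u\in C^\infty(T^*Q)$. The right sides are smooth functions on the whole of $Q$.

\smallskip
\emph{Step 1: the principal part.} Near a principal point, $TQ$ is spanned by the fields $\xi_Q$ and by invariant vector fields $X$. Apply \eqref{values} with $u(\alpha)=\alpha(X)$. It follows that over $Q_{\pr}$ the set $L$ is the image of a smooth $1$-form $\gamma$. By the proof of Theorem \ref{orbit}, $L$ is lagrangian near the points that lie over ordinary points of $\Lambda$. These are dense in $L$, because $\rho$ is open. Hence $d\gamma=0$ on $Q_{\pr}$.

\smallskip
\emph{Step 2: extension of $\gamma$.} Let $q_0\in Q$. Take a tube $G\times_{G_{q_0}}B$ around its orbit, where $B$ is a small ball in the slice representation. Put $m_t[g,b]=[g,tb]$ for $0\le t\le1$. Let $X$ be an invariant vector field on $Q$ that equals the radial field on this tube.

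By \eqref{values}, $\gamma(X)$ extends to a smooth function $a$ on $Q$. This function vanishes on $Gq_0$, because $X$ does. Hence $a(m_t(q))/t$ is smooth in $(t,q)$ up to $t=0$, and
\[
S=\int_0^1(a\circ m_t)\,\frac{dt}{t}
\]
is smooth on the tube. For $t>0$, the map $m_t$ preserves principal points. Since $\gamma$ is closed, Cartan's formula gives, on the principal part,
\begin{equation}\label{homotopy}
\gamma-m_\varepsilon^*\gamma=d\int_\varepsilon^1(a\circ m_t)\,\frac{dt}{t}.
\end{equation}

By \eqref{values}, the formula $\gamma_0(\xi_Q)=\langle\nu,\xi\rangle$ defines a smooth $1$-form on the orbit $Gq_0$. We claim that $m_\varepsilon^*\gamma\to m_0^*\gamma_0$ pointwise as $\varepsilon\to0$. On the vectors $\xi_Q$ this holds because $m_\varepsilon$ is equivariant and $\nu$ is continuous. On vectors tangent to the fibers of $m_0$, the map $Tm_\varepsilon$ has size $O(\varepsilon)$. Moreover $\gamma$ is bounded near every point of $Q$, by \eqref{values} with $u(\alpha)=|\alpha|^2$ for an invariant metric. So the limit on these vectors is zero, and the claim follows.

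Letting $\varepsilon\to0$ in \eqref{homotopy} gives $\gamma=m_0^*\gamma_0+dS$. As $Q_{\pr}$ is dense, $\gamma$ extends to a smooth closed form on $Q$.

\smallskip
\emph{Step 3: $L=\im(\gamma)$.} By continuity, $J\circ\gamma=\nu$ and then $\rho\circ\gamma=\sigma$ on all of $Q$. So $\im(\gamma)\subset L$. Conversely, let $\alpha\in L\cap T_q^*Q$, and choose principal points $q_k\to q$. Then $\sigma(q_k)\to\rho(\alpha)$. Since $\rho$ is open, there are $\alpha_k\to\alpha$ in $C$ with $\rho(\alpha_k)=\sigma(q_k)$. Each $\alpha_k$ lies in $L$ and in the orbit of $\gamma(q_k)$. So it lies over $Q_{\pr}$, and hence in $\im(\gamma)$. This set is closed, so it contains $\alpha$.
\end{proof}

\begin{remark}\label{sections}
Suppose that $\mu$ is fixed and $H=G$. Then $R=M_\mu$, the $R_q$ are the fibers of $M_\mu\to Q/G$, and condition 2 says that $\Lambda$ is the image of a smooth section. The points over $Q_{\pr}/G$ are ordinary, since there $Q$ is locally $G/K\times B$ and the symplectic slice is a tangent space of $T^*B$. The proof used the weak lagrangian property only to get $d\gamma=0$ on $Q_{\pr}$. So the invariant horizontal solutions with momentum $\mu$ correspond exactly to the smooth sections of $M_\mu\to Q/G$ that are solutions, in the usual sense, over the manifold $Q_{\pr}/G$.
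\end{remark}

\section{The Reduced Equation and the Reduced Dynamics}

The failure of the contraction condition propagates along the dynamics.

\begin{proposition}
Let $X_h$ be complete and let $\Lambda\subset P$ be a closed weak solution. Then $\Lambda$ is invariant under $\Psi^h$. It is a reduced solution as soon as it contracts onto one point in the closure of each of its trajectories.
\end{proposition}

\begin{proof}
The flow of $X_h$ consists of equivariant symplectomorphisms, so it preserves ordinary points. Let $y\in L=\pi^{-1}(\Lambda)$ be ordinary. The set of times at which the trajectory of $y$ lies in $L$ is closed. It is also open, because near ordinary points $L$ is a lagrangian submanifold tangent to $X_h$. By density, the flow preserves $L$. The set of points near which $L$ is not a lagrangian submanifold is therefore closed and invariant. By Remark \ref{pointwise}, its image in $P$ is the set of points onto which $\Lambda$ does not contract. If it is not empty, it contains the closure of a trajectory.
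\end{proof}

Ordinary points were defined by means of the group. We now show that this dependence is only apparent. Let $J$ be $Ad^*$-equivariant, and let $M_0=J^{-1}(0)/G$. This includes the spaces $M_\mu$ and $R$, which are zero quotients of $M\times\overline\Orb$ and $\widehat M$.

The flows $\Psi^f$ preserve $M_0$, so $C^\infty(M_0)$ inherits a Poisson bracket. The trajectories of $\Psi^f$ in $M_0$ are the only continuous curves $c$ with $\frac{d}{dt}u(c)=\{u,f\}(c)$ for all $u$ \cite{SL}. Indeed, for such a curve $u(\Psi^f_{-t}(c(t)))$ has zero derivative. The \emph{strata} of $M_0$ are the connected components of its orbit type subsets. Each connected component of $M_0$ has a unique open stratum, and this stratum is dense in the component \cite{SL,LW}.

\begin{theorem}\label{intrinsic}
Let $Z$ be a connected component of $M_0$.
\begin{enumerate}
\item Either the ordinary points of $Z$ form its open stratum, or $Z$ has no ordinary points. In the second case no non-empty invariant lagrangian submanifold lies over $Z$.
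\item Let $Z'$ be a component of the zero quotient of another proper hamiltonian action, of a group $G'$ on $M'$. Assume that $Z$ and $Z'$ both have ordinary points, and let $\varphi:Z\to Z'$ be a diffeomorphism that preserves the brackets. Then $\Lambda\subset Z$ lifts to a lagrangian submanifold of $M$ if and only if $\varphi(\Lambda)$ lifts to a lagrangian submanifold of $M'$.
\end{enumerate}
In the situation of 2, if $h=h'\circ\varphi$ on $Z$, then $\varphi$ induces a bijection between the invariant solutions over $Z$ and those over $Z'$.
\end{theorem}

\begin{proof}
In the model at a point of $J^{-1}(0)$ we have $J=J_Y$, and the stratum through that point is locally $\pi(V^K)$. The translations by $V^K$ are equivariant symplectomorphisms of $Y$, generated by invariant functions. This has two consequences. First, either all the points of a stratum are ordinary or none is. Second, since the flows $\Psi^f$ preserve orbit types, the strata are exactly the orbits of the family of all these flows.

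If $z\in Z$ is ordinary, then $\Sigma_z$ is a neighborhood of $z$ in $Z$ and lies in one stratum. That stratum meets the dense one, so it is the open stratum. Together with Proposition \ref{reduction}, this proves 1.

The map $\varphi$ sends hamiltonian trajectories to hamiltonian trajectories, so it sends strata to strata. By 1, it restricts to a symplectomorphism between the sets of ordinary points. Hence it preserves the conditions in Definitions \ref{weak} and \ref{contract}, and Theorem \ref{main} gives 2.
\end{proof}

\section{Examples}

\subsection{Central forces: contraction is needed}\label{central}

Let $SO(n)$ act on $Q=\R^n$, with $n\ge2$. For an integer $k\ge1$, take
\[
h=\tfrac12|p|^2-\tfrac12|q|^{2k}.
\]
In terms of $a=|q|^2$, $b=q\cdot p$ and $c=|p|^2$, the space $M_0$ is the cone $b^2=ac$, $a,c\ge0$. All its points except the vertex are ordinary. The curve
\[
\Lambda=\{(s^2,-s^{k+1},s^{2k}):s\ge0\}
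\]
is a closed weak solution. It is lagrangian in both strata, and it is the image of a continuous section of $M_0\to Q/G$. Its lift is the graph $p=-|q|^{k-1}q$.

For odd $k$ this graph is smooth, and $f=-b-a^{(k+1)/2}$ contracts $\Lambda$ onto the vertex. For even $k$ the graph is of class $C^{k-1}$ but not $C^k$. So the reconstruction theorem of \cite{LMV} does not extend stratum by stratum.

The case $k=2$ shows two more things. The flow of $h$ on $\Lambda$ is $\dot s=-s^2$, so \eqref{decay} holds at the vertex with $(1+t)^{-2}$ in place of $e^{-t}$. Uniform convergence is therefore not enough. Also, $(q,p)\mapsto(q,p+|q|q)$ induces a homeomorphism of $M_0$ that is symplectic on each stratum and sends $\Lambda$ to the reduced zero section. So no criterion can be stated in terms of the topology and the symplectic strata alone.

\subsection{Dilations: properness is needed}\label{dilation}

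Let $\R$ act on $Q=\R$ by $q\mapsto e^tq$, and take $h=J=qp$. The space $J^{-1}(0)/\R$ has five points: the origin and the four open half-axes. Its continuous functions are constant, and every permutation of the half-axes is an automorphism of it. The origin together with two opposite half-axes lifts to a solution. The origin together with two adjacent half-axes does not. So, without properness, the reduced space and its functions cannot decide which sets lift.

\subsection{The eikonal equation}

Let $SE(n)$ act on $Q=\R^n$, with $n\ge2$, and take $h=\frac12|p|^2$. Here $J(q,p)=(q\wedge p,p)$. The set $\{|p|=1\}$ is a single orbit. It equals $J^{-1}(\Orb)$, where $\Orb$ is the space of oriented lines. There is no invariant solution at this energy, since $\Orb$ contains no fixed point. However, $M_\mu$ is a point and $R=\Orb$. All points of $R$ are ordinary, because $C$ is a lagrangian orbit in $M\times\overline\Orb$.

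Theorem \ref{orbit} now gives the classical description of the closed solutions of $|p|=1$ as lagrangian families of lines. The fiber $R_q$ is the sphere of lines through $q$. By Theorem \ref{horizontal}, a family gives a global solution of $|dS|=1$ exactly when one of its lines, and only one, passes through each $q$, and this line depends smoothly on $q$.

\subsection{Matrix models}

Let $U(d)$ act by conjugation on the hermitian matrices $Q$. Then $J^{-1}(0)$ consists of the commuting pairs $(A,B)$. Let $M'=T^*\R^d$ be the space of diagonal pairs, with the action of the symmetric group $S_d$. Simultaneous diagonalization gives a homeomorphism $M'/S_d\to M_0$.

This map is a diffeomorphism. Indeed, the restrictions of the functions $\operatorname{tr}(A^iB^j)$ generate the $S_d$-invariant polynomials \cite{Weyl}, and every smooth invariant is a smooth function of polynomial generators \cite{Sch}. On the dense set where $A$ has simple spectrum, both spaces are the cotangent bundle of a Weyl chamber. So the brackets agree, and both spaces have ordinary points.

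By Theorem \ref{intrinsic}, for every invariant $h$ the map $L'\mapsto U(d)\cdot L'$ is a bijection from the $S_d$-invariant solutions for $h|_{M'}$ onto the $U(d)$-invariant solutions in $J^{-1}(0)$. In particular $U(d)\cdot L'$ is smooth where eigenvalues collide, whether or not $L'$ is horizontal.

\subsection{Complete solutions}

Let $G$ act diagonally on $T^*\R\times M\times\overline M$, and trivially on the first factor. Write its points as $(t,e,x_1,x_2)$, and put $h^{ext}=e+h(x_1)$ and $\pi_i=(t,x_i)$. As in \cite{LMV}, a solution $L$ for $h^{ext}$ is \emph{complete} if both maps $\pi_i:L\to\R\times M$ are diffeomorphisms. Theorem \ref{main} describes the invariant solutions for $h^{ext}$. The complete ones are recognized as follows.

\begin{proposition}
An invariant solution $L$ for $h^{ext}$, with reduced solution $\Lambda$, is complete if and only if $G_{x_1}=G_{x_2}$ at all points of $L$ and both induced maps $\bar\pi_i:\Lambda\to\R\times P$ are diffeomorphisms.
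\end{proposition}

\begin{proof}
The conditions are necessary, because an equivariant diffeomorphism preserves stabilizers and induces a diffeomorphism of orbit spaces.

Conversely, they imply that $\pi_i|_L$ is bijective and is an immersion on each orbit. Let $y\in L$, and let $r$ be the function of the model at $y$. Then $r|_L=\psi\circ\pi_i$, where $\psi=r\circ\bar\pi_i^{-1}$ is a smooth function on $\R\times M$. It is non-negative and vanishes at $\pi_i(y)$. So the hessian of $r|_L$ at $y$ is the pullback of the hessian of $\psi$. The kernel of the former is $T_y(Gy)$, and it must contain the kernel of $T_y(\pi_i|_L)$. As $\pi_i$ is an immersion on $Gy$, the latter kernel is zero. Since $\dim L=2n+1$, the map $\pi_i|_L$ is a diffeomorphism.
\end{proof}

\section{Conclusions and Future Research}

Reduction and reconstruction of the Hamilton-Jacobi equation hold for every proper symplectic action and at every value of the momentum. This answers, for proper actions, the question on general symmetries raised in \cite{LMV}. Sections \ref{central} and \ref{dilation} show that neither the contraction condition nor properness can be dropped. We leave two problems open.

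\begin{enumerate}
\item \emph{Solutions that cross the orbits in $\g^*$.} Theorem \ref{orbit} does not cover solutions whose momentum runs through a family of orbits. One would like to obtain them as envelopes of the solutions studied here.
\item \emph{An effective test.} Definition \ref{contract} asks for the existence of a hamiltonian. For a semialgebraic $\Lambda$, it would be useful to decide this by a computation with brackets of polynomial invariants.
\end{enumerate}

\appendix

\section{The stable manifold}\label{app}

We use the stable manifold theorem in the following form (\cite[Theorem 5.1]{HPS}; see also \cite{Wells}). Let $B$ be a linear automorphism of $V$, and let $0<\kappa<1$ be different from the modulus of every eigenvalue of $B$. Write $V=V_1\oplus V_2$, where $V_1$ and $V_2$ are the spectral subspaces for the moduli smaller and larger than $\kappa$. Let $\phi$ be a smooth map with $\phi(0)=0$ and $T_0\phi=B$. Assume that $\phi-B$ has compact support and a sufficiently small Lipschitz constant. Then
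\[
W=\Big\{v\in V:\ \sup_{j\ge0}\kappa^{-j}|\phi^j(v)|<\infty\Big\}
\]
is the graph of a $C^\infty$ map $V_1\to V_2$, and $T_0W=V_1$.

\begin{proof}[Proof of Lemma \ref{stable}]
Let $F_2$ be the Taylor polynomial of $F$ of order two, and let $A=X_{F_2}$. Choose $\kappa\in(e^{-1/2},1)$ different from the moduli of the eigenvalues of $B=e^A$. Let $\chi$ be a smooth function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. The function
\[
F_\varepsilon=F_2+\chi(|v|/\varepsilon)\,(F-F_2)
\]
is $K$-invariant, and it agrees with $F$ for $|v|<\varepsilon$. Since $F-F_2$ vanishes to third order, $X_{F_\varepsilon}-A$ has compact support and $C^1$ norm $O(\varepsilon)$. For small $\varepsilon$, the theorem above therefore applies to the time one map $\phi$ of $X_{F_\varepsilon}$.

The resulting graph $W$ is closed and connected. By its definition, it is invariant under $K$ and under $\phi$, and it contains the points named in the lemma.

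Finally, every $\phi$-orbit in $W$ tends to $0$, and at $0$ the derivative of $\phi|_W$ has spectral radius less than one. Hence $T\phi^j(w)\to0$ for every vector $w$ tangent to $W$. As $\phi$ is symplectic, any two vectors $w_1,w_2\in T_vW$ satisfy
\[
\omega(w_1,w_2)=\lim_{j\to\infty}\omega\big(T\phi^j(w_1),T\phi^j(w_2)\big)=0 .
\]
So $W$ is isotropic.
\end{proof}

\end{document}
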